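\documentclass[11pt]{amsart}

\usepackage[text={460pt,660pt},centering]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\En}{\mathcal{E}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\indc}{\mathbf{1}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of the optimal corrector estimates]{A short proof of the optimal corrector estimates on percolation clusters}
\author{Claude}
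\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dario's theorem on the first-order correctors of the supercritical percolation cluster: their increments are of order one in dimension $d\geq 3$, and of order the square root of the logarithm of the distance in dimension $2$, with stretched exponential moments. The proof needs no large-scale regularity theory, no Meyers estimate, no multiscale Poincar\'e inequality and no partition into good cubes. It combines the classical estimate on the probability of a good box with the Efron--Stein inequality, hole-filling and the orthogonality of plane waves.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and informal summary of the proof}

Fix $d\geq 2$ and $\lambda\in(0,1]$. To the bonds of $\Z^d$ we attach i.i.d.\ conductances $\a(x,y)=\a(y,x)$ with values in $\{0\}\cup[\lambda,1]$. A bond is \emph{open} if its conductance is positive, and we suppose that the probability $\mathfrak p$ of this event exceeds the critical probability of bond percolation. Let $\Cl_\infty$ be the infinite open cluster. The \emph{corrector} of slope $p\in\R^d$ is the function $\chi_p:\Cl_\infty\to\R$ such that
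\begin{equation}\label{e.corrector}
\sum_{y\sim x}\a(x,y)\bigl(p\cdot(y-x)+\chi_p(y)-\chi_p(x)\bigr)=0\quad\text{for } x\in\Cl_\infty,
\qquad \chi_p(x)=o(|x|)\quad\text{as } |x|\to\infty .
\end{equation}
Almost surely, these conditions determine $\chi_p$ up to an additive constant (see~\cite{BDKY}, and~\cite{AD} for the present class of conductances). Our purpose is to give a simple proof of the following result, which is Theorem~1 of Dario~\cite{Dario}.

\begin{theorem}[Optimal pointwise estimates for the correctors]\label{t.main}
There are $s=s(d,\mathfrak p,\lambda)>0$ and $C=C(d,\mathfrak p,\lambda)<\infty$ such that, for all $x,y\in\Z^d$ and $p\in\R^d$,
\begin{equation*}
|\chi_p(x)-\chi_p(y)|\,\indc_{\{x,y\in\Cl_\infty\}}\leq \O_s\bigl(C|p|\,\ell(x-y)^{1/2}\bigr),
\qquad
\ell(x):=\begin{cases}\log(2+|x|)&\text{if } d=2,\\ 1&\text{if } d\geq 3.\end{cases}
\end{equation*}
Here $X\leq\O_s(\theta)$ stands for $\E[\exp((X/\theta)^s)]\leq 2$.
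\end{theorem}

We write $\log(2+|x-y|)$ where~\cite{Dario} has $\log|x-y|$, so that the bound does not vanish at distance one.

The sublinearity of the corrector is the main step in the quenched invariance principle for the random walk on the cluster~\cite{SS,BB,MP}. Theorem~\ref{t.main} gives the optimal rate, and such rates are used to quantify the behavior of the heat kernel and of the walk~\cite{DG,GSX}. For uniformly elliptic conductances, moment bounds on the corrector go back to Gloria and Otto~\cite{GO}. Following Naddaf and Spencer~\cite{NS}, they combined a concentration inequality with an estimate of the effect of changing one conductance. Lamacz, Neukamm and Otto~\cite{LNO} extended this method to a percolation model in which all the bonds in one direction are open.

The proof in~\cite{Dario} also starts from a concentration inequality. It then relies on the large-scale regularity theory of Armstrong and Dario~\cite{AD}, which is itself deduced from a quantitative homogenization theorem. It further uses random partitions into triadic cubes, a Meyers estimate on the cluster, a multiscale Poincar\'e inequality, and an argument to pass from $L^q$ to pointwise bounds. A more elementary route for degenerate coefficients was developed by Clozeau, Gloria and Qi~\cite{CGQ} and by Gloria and Qi~\cite{GQ}; see also~\cite{BK,BCCV}. It goes through Gehring's lemma, quenched and annealed Meyers estimates, and a minimal radius for the energy of the corrector. The papers~\cite{CGQ,GQ} require negative moments of the coefficients, and so do not cover percolation.

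\smallskip

Let us describe our argument. Let $w$ be the potential created by a unit current from $x$ to $y$. Resampling the conductances near a point $z$ changes $\chi_p(x)-\chi_p(y)$ by roughly $(1+|\nabla\chi_p(z)|)|\nabla w(z)|$, so the Efron--Stein inequality leads to the sum
\begin{equation*}
\sum_z (1+|\nabla\chi_p(z)|)^2\,|\nabla w(z)|^2 .
\end{equation*}
The energy of $w$ is an effective resistance, of order $\ell(x-y)$. Two tasks remain: to bound the high moments of $\nabla\chi_p$, and to show that the energy of $w$ does not concentrate where $\nabla\chi_p$ is large. A single estimate, Proposition~\ref{p.gradient}, takes care of both.

\begin{enumerate}
\item We condition $\nabla\chi_p(0)$ on the conductances in a box of size $L$. By resampling the whole box, we bound the conditional mean by a power of $L$ times the \emph{second} moment of $\nabla\chi_p$, which is known. The fluctuation around the conditional mean only involves distant bonds. By hole-filling, it is at most a negative power of $L$ times a high moment of $\nabla\chi_p$. Optimizing in $L$ bounds all the moments.
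\item The same proof applies when the source term is a plane wave, uniformly in the frequency. We expand the source of $w$ in plane waves. The corresponding solutions are orthogonal with respect to \emph{every} stationary weight, and this settles the second task.
\end{enumerate}

Several of the ideas involved are borrowed. The use of a concentration inequality to bound a moment of the corrector by a smaller power of itself comes from~\cite{GO}. Hole-filling is due to Widman~\cite{Widman}. It was combined with the spectral gap inequality by Bella and Otto~\cite{BO}, on the torus, and by Fischer and Neukamm~\cite{FN}. We absorb the degeneracy by the Sobolev and H\"older inequalities as in~\cite{BFO,BK,GQ}. The closest precedent for (1) is the work of Marahrens and Otto~\cite{MO} (see also~\cite{BMN}), who pass from low to high moments by a logarithmic Sobolev inequality in the uniformly elliptic case. The Fourier representation behind (2) appears in the work of Conlon and Naddaf~\cite{CN}. As far as we know, the new points are the conditioning argument in (1) and its application to plane waves as a substitute for the Meyers estimate.

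The estimates that we quote are the four classical ones stated in Section~\ref{ss.inputs}. The proof constructs a solution of~\eqref{e.corrector} which satisfies the bound of the theorem. The uniqueness of this solution, which the statement presupposes, is used only in the last line to identify it with $\chi_p$. As in~\cite{Dario}, the exponent $s$ that we obtain is small, and we do not address its optimal value.

\subsection{Notation and assumptions}

\subsubsection{Constants and stochastic integrability}
The letters $C$ and $c$ denote positive constants which depend only on $d,\mathfrak p,\lambda$ and may change at each occurrence. We set $\|X\|_q:=\E[|X|^q]^{1/q}$. For $X\geq0$, we write
\begin{equation*}
X\leq\O(\theta)\qquad\text{if}\qquad \|X\|_q\leq q^C\theta\quad\text{for every } q\geq 2 .
\end{equation*}
Since $q\geq2$, the factor $q^C$ absorbs multiplicative constants. By the H\"older inequality, such bounds can be multiplied and raised to a fixed positive power. By the Minkowski inequality, any number of them with the same $C$ can be added. A tail bound $\P[X>t]\leq C\exp(-ct^c)$ implies $X\leq\O(1)$. Conversely,
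\begin{equation}\label{e.OtoOs}
X\leq\O(\theta)\quad\Longrightarrow\quad X\leq\O_s(C\theta)\quad\text{for some } s=s(d,\mathfrak p,\lambda)>0 .
\end{equation}
Indeed, if $\|X\|_q\leq q^{1/s}\theta$ with $s\leq1$, then $\E[(X/\theta)^{sj}]\leq\|X/\theta\|_{2j}^{sj}\leq(2j)^j\leq(2e)^jj!$ for every integer $j\geq1$. Hence $\E[\exp((X/\theta)^s/4e)]\leq2$.

\subsubsection{The torus}
In Sections~\ref{s.prelim} to~\ref{s.torus} we work on the torus $\T:=(\Z/40N\Z)^d$, with i.i.d.\ conductances of the same law. \emph{No constant depends on the integer $N\geq1$.} We denote by $|\cdot|$ the $\ell^\infty$ norm and the distance it induces on $\T$. We set $B_r(z):=\{x:|x-z|\leq r\}$ and $B_r:=B_r(0)$, so that $B_{20N}(z)=\T$. The slope $p$ is fixed, and by homogeneity we assume $|p|=1$.

Let $e_1,\dots,e_d$ be the canonical basis. We group the conductances into the independent variables $\a_z:=(\a(z,z+e_j))_{1\leq j\leq d}$, and we let $\tilde\a$ be an independent copy of $\a$. For $S\subseteq\T$, let $\F_S$ be the $\sigma$-algebra generated by $(\a_z)_{z\in S}$, and let $\a^S$ be the environment obtained from $\a$ by replacing $\a_z$ with $\tilde\a_z$ for every $z\in S$. We abbreviate $\a^z:=\a^{\{z\}}$. A superscript $z$ on an object means that it is computed in the environment $\a^z$, and a prime means that it is computed in an environment called $\a'$. A random field is \emph{stationary} if translating $\a$ and $\tilde\a$ translates the field.

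\subsubsection{Functions}
Functions on $\T$ may take complex values. We write
\begin{equation*}
\langle f,g\rangle:=\sum_{x\in\T}f(x)g(x),\qquad \nabla f(x):=\bigl(f(x+e_j)-f(x)\bigr)_{1\leq j\leq d},\qquad \osc_B f:=\max_{x,y\in B}|f(x)-f(y)| .
\end{equation*}
The gradient is taken along all bonds, open or not. A function is \emph{neutral} if its sum over $\T$ is zero. We will take local averages by convolution with $k(x):=(1+|x|)^{-d-1}$.

\subsection{Outline of the paper}
Section~\ref{s.prelim} lists the results that we quote, describes the cluster on the torus and proves two energy estimates. Section~\ref{s.gradient} contains the moment bound for the gradients. In Section~\ref{s.torus} we deduce the optimal estimate on the torus, and in Section~\ref{s.limit} we let $N$ tend to infinity.

\section{Preliminaries}\label{s.prelim}

\subsection{Four classical estimates}\label{ss.inputs}

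Given an integer $n\geq1$, we say that a point $z$ is \emph{$n$-good} if the graph formed by $B_{10n}(z)$ and its open bonds has a connected component $K_n(z)$ with the following two properties:
\begin{itemize}
\item every point of $B_{10n}(z)$ is at distance at most $n$ from $K_n(z)$;
\item every other component has diameter at most $n$ (for the distance $|\cdot|$).
\end{itemize}
On the torus we only use this notion for $n\leq N$, in which case $B_{10n}(z)$ is a copy of a cube of $\Z^d$. The only quantitative fact about percolation that we need is
\begin{equation}\label{e.good}
\P[\,z\text{ is not $n$-good}\,]\leq Ce^{-cn}.
\end{equation}
It is due to Pisztora~\cite{P96} and to Penrose and Pisztora~\cite{PP96}; see~\cite[(2.24)]{AP96}. (In these references the large component is required to cross every subcube of a given relative size, which gives the first property.)

The second estimate is the $L^q$ Efron--Stein inequality: for every bounded measurable function $F$ of $\a$, every $S\subseteq\T$ and every $q\geq2$,
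\begin{equation}\label{e.ES}
\bigl\|F-\E[F\,|\,\F_S]\bigr\|_q\leq C\sqrt q\,\Bigl\|\Bigl(\sum_{z\notin S}|F-F^z|^2\Bigr)^{1/2}\Bigr\|_q .
\end{equation}
For $S=\emptyset$, this follows from~\cite[Theorem~2]{BBLM}, applied to the real and imaginary parts of $F$, and the Jensen inequality. The general case is obtained by freezing $(\a_z)_{z\in S}$.

The third is the bounded differences inequality~\cite{McD}. If a real function $F$ of $m$ independent variables changes by at most $\delta$ when one variable is modified, then, for $t>0$,
\begin{equation}\label{e.McD}
\P[F\geq\E F+t]\leq\exp\bigl(-2t^2/(m\delta^2)\bigr).
\end{equation}

The fourth is the Sobolev--Poincar\'e inequality on the annulus $U=\{x\in\Z^d:2r\leq|x|\leq5r\}$, where $r\geq1$ is an integer. For every real function $f$ there is a constant $f_U$ such that
\begin{equation}\label{e.sobolev}
\|f-f_U\|_{\ell^2(U)}\leq C\|\nabla f\|_{\ell^{2d/(d+2)}(U)} .
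\end{equation}
This is the usual scale-invariant inequality in $\R^d$, applied to the multilinear interpolation of $f$.

\subsection{The cluster on the torus}

Suppose that $z$ is $n$-good and $z'$ is $n'$-good, with $|z-z'|\leq1$ and $n'\in\{n,n+1\}$. Then $K_n(z)$ and $K_{n'}(z')$ intersect. Indeed, $K_n(z)$ contains an open path of diameter at least $4n>n'$ inside $B_{5n}(z)\subseteq B_{10n'}(z')$.

Let $G$ be the event that every point of $\T$ is $N$-good. By~\eqref{e.good}, we have $\P[G^c]\leq Ce^{-cN}$. For $m\leq N$, let $\rho_m(z)$ be the smallest integer $n\in[1,m+1]$ such that $z$ is $n'$-good whenever $n\leq n'\leq m$. We define a set $\Cl$, conductances $\bb$ and a radius $\rho$ as follows.
\begin{itemize}
\item On $G$, all the sets $K_N(z)$ lie in one open cluster of $\T$, which we call $\Cl$. We set $\bb(x,y):=\a(x,y)\indc_{\{x\in\Cl\}}$, which is symmetric in $x$ and $y$, and $\rho:=\rho_N$.
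\item On $G^c$, we set $\Cl:=\T$, $\bb:=1$ and $\rho:=N+1$.
\end{itemize}
In both cases, the bonds with $\bb>0$ form a connected graph with vertex set $\Cl$, and $\lambda\leq\bb\leq1$ on these bonds. If $\rho(z)\leq n\leq N$, then $G$ occurs and $K_n(z)\subseteq\Cl$.

Finally, let $\Pi(x)$ be the point of $\Cl$ closest to $x$. Ties are broken by minimizing $\Pi(x)-x$ for a fixed order on $\T$. All these definitions commute with translations.

\begin{lemma}[Geometry of the cluster]\label{l.geometry}
Let $z\in\T$ and let $n\geq\rho(z)$ be an integer.
\begin{enumerate}
\item[(i)] The set $\Pi(B_n(z))$ is contained in $B_{20n}(z)$, and any two of its points are joined inside $B_{20n}(z)$ by a path along which $\bb\geq\lambda$.
\item[(ii)] Suppose that $\a'$ differs from $\a$ only on bonds contained in $B_n(z)$, and that $n\geq\rho'(z)$. Then $B_{20n}(z)$ contains every bond on which $\bb\neq\bb'$. It also contains $x$, $\Pi(x)$ and $\Pi'(x)$ whenever $\Pi(x)\neq\Pi'(x)$.
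\item[(iii)] We have $\rho(z)\leq\O(1)$. Moreover, with $\beta:=d(d+1)$, there is a random integer $r_*\leq\O(1)$ such that $\sum_{x\in B_r}\rho(x)^\beta\leq Cr^d$ for every integer $r$ with $r_*\leq r\leq20N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $z=0$. If $n>N$, then $B_{20n}=\T$ and (i) and (ii) are trivial. We therefore assume $n\leq N$ in the first two steps.

\smallskip
\emph{Step 1. Proof of (i).} If $x\in B_n$, then $\Pi(x)\in B_{2n}$, because $K_n(0)\subseteq\Cl$. The cluster $\Cl$ is not contained in $B_{4n}$, so $\Pi(x)$ belongs to an open path of diameter at least $2n$ inside $B_{4n}$. Hence $\Pi(x)\in K_n(0)$.

\smallskip
\emph{Step 2. Proof of (ii).} Let $x\in\Cl\setminus B_{2n}$. Since $\Cl$ meets $B_n$, there is an open path from $x$ to $B_n$. We stop it at its first visit to $B_n$, so that it is also open for $\a'$. It ends with a piece of diameter larger than $n$ inside $B_{2n+1}$. This piece lies in $K_n'(0)$, and thus $x\in\Cl'$. By symmetry, $\Cl$ and $\Cl'$ coincide outside $B_{2n}$, which proves the claim about $\bb$.

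Next, every $x\in\T$ is within distance $\max(n,|x|/5)$ of $\Cl$. To see this, let $m:=\max(n,\lceil|x|/10\rceil)$, and use $K_m(0)$ if $m\leq N$ and $K_N(x)$ otherwise. The same holds for $\Cl'$. If $|x|>3n$, it follows that the points of $\Cl$ closest to $x$, and those of $\Cl'$, lie outside $B_{2n}$, so that $\Pi(x)=\Pi'(x)$. If $|x|\leq3n$, then $\Pi(x)$ and $\Pi'(x)$ belong to $B_{4n}$.

\smallskip
\emph{Step 3. Proof of (iii).} By~\eqref{e.good} and the bound on $\P[G^c]$, we have $\P[\rho(0)>m]\leq Ce^{-cm}$ for all $m\geq1$. In particular $\rho(0)\leq\O(1)$. Given $1\leq r\leq20N$, set
\begin{equation*}
m:=\min\bigl(N,\lceil r^{1/(2d+2\beta)}\rceil\bigr)\qquad\text{and}\qquad F:=\sum_{x\in B_r}\rho_m(x)^\beta .
\end{equation*}
Since $\rho_m\leq\rho$, we have $\E F\leq C_0r^d$ for a constant $C_0$. The sum $F$ depends on at most $Cr^d$ conductances, and each of them changes it by at most $Cm^{d+\beta}\leq Cr^{1/2}$. Moreover $\rho(x)=\rho_m(x)$ unless $\rho(x)>m$. By~\eqref{e.McD},
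\begin{equation*}
\P\Bigl[\sum_{x\in B_r}\rho(x)^\beta>(C_0+1)r^d\Bigr]\leq\exp(-cr^{d-1})+Cr^de^{-cm}\leq C\exp(-cr^c).
\end{equation*}
A union bound over $r$ completes the proof.
\end{proof}

\subsection{Solving the Poisson equation}

For a function $u$ on $\T$, we define
\begin{equation*}
Au(x):=\sum_{y\sim x}\bb(x,y)(u(x)-u(y)),\qquad
\Gamma_u(x):=\frac12\sum_{y\sim x}\bb(x,y)|u(x)-u(y)|^2,\qquad
u^*:=(k*\Gamma_u)^{1/2}.
\end{equation*}
The operator $A$ is symmetric. The energy of $u$ is $\En(u):=\sum_x\Gamma_u(x)=\langle\bar u,Au\rangle$, and $\sum_zu^*(z)^2\leq C\En(u)$.

Let $\sigma$ be a neutral function supported in $\Cl$. Since $\Cl$ is connected, there is a unique neutral function $u$ such that
\begin{equation*}
Au=\sigma\quad\text{on }\T\qquad\text{and}\qquad u=u\circ\Pi .
\end{equation*}
We call it the \emph{potential} of $\sigma$. For a potential $u$ and an integer $n\geq\rho(z)$, Lemma~\ref{l.geometry}(i) and the Cauchy--Schwarz inequality along a simple path give
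\begin{equation}\label{e.osc}
\Bigl(\osc_{B_n(z)}u\Bigr)^2\leq Cn^d\sum_{x\in B_{20n}(z)}\Gamma_u(x)
\leq Cn^{2d+2}\sum_{x\in B_{20n}(z)}k(z-x)\Gamma_u(x)\leq Cn^{2d+2}u^*(z)^2 .
\end{equation}
In particular, $|\nabla u|\leq C\rho^{d+1}u^*$.

We use two kinds of potentials. The \emph{periodic corrector} $\phi$ is the potential of
\begin{equation}\label{e.source}
x\mapsto\sum_{y\sim x}\bb(x,y)\,p\cdot(y-x),
\end{equation}
where $y-x$ is read as one of the vectors $\pm e_j$. It is stationary, and testing its equation with $\phi$ gives
\begin{equation}\label{e.energyphi}
\En(\phi)\leq d\,|\T| .
\end{equation}
Second, for a deterministic neutral function $\mu$, we let $w_\mu$ be the potential of $\sum_x\mu(x)\delta_{\Pi(x)}$. It is linear in $\mu$ and satisfies
\begin{equation}\label{e.dual}
\langle w_\mu,Af\rangle=\langle\mu,f\circ\Pi\rangle\qquad\text{for every function } f .
\end{equation}

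The size of $\mu$ is measured by $R(\mu):=\sum_x|\nabla v(x)|^2$, where $v$ solves $-\Delta v=\mu$ for the discrete Laplacian of the full torus. For each nonzero frequency $\xi\in\frac{2\pi}{40N}\Z^d\cap(-\pi,\pi]^d$, we define the plane wave
\begin{equation*}
\mu_\xi(x):=\gamma(\xi)e^{i\xi\cdot x},\qquad\text{where}\quad\gamma(\xi):=\Bigl(\sum_{j=1}^d|e^{i\xi_j}-1|^2\Bigr)^{1/2}\leq2\sqrt d .
\end{equation*}
These waves form a basis of the neutral functions, and $-\Delta\mu_\xi=\gamma(\xi)^2\mu_\xi$. By the Plancherel identity,
\begin{equation}\label{e.plancherel}
\mu=\sum_{\xi\neq0}c_\xi\mu_\xi\quad\Longrightarrow\quad R(\mu)=|\T|\sum_{\xi\neq0}|c_\xi|^2\quad\text{and}\quad\sum_x|\mu(x)|^2\leq4d\,R(\mu).
\end{equation}
Since $\gamma(\xi)\geq c|\xi|$, we recover the familiar bound on the effective resistance:
\begin{equation}\label{e.resistance}
R(\delta_x-\delta_y)=\frac1{|\T|}\sum_{\xi\neq0}\frac{|e^{i\xi\cdot(x-y)}-1|^2}{\gamma(\xi)^2}
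\leq C\int_{|\xi|\leq2\pi}\min\bigl(|x-y|^2,|\xi|^{-2}\bigr)\,d\xi\leq C\ell(x-y).
\end{equation}
This is the only place where dimension $2$ differs from the others.

The effect of resampling will be expressed in terms of the function
\begin{equation*}
\nu_\mu:=(w_\mu^*)^2+k*|\mu|^2=k*\bigl(\Gamma_{w_\mu}+|\mu|^2\bigr).
\end{equation*}

\begin{lemma}[Energy estimate]\label{l.energy}
For every deterministic neutral $\mu$, we have $\En(w_\mu)\leq\O(R(\mu))$ and $\sum_z\nu_\mu(z)\leq\O(R(\mu))$.
\end{lemma}

\begin{proof}
Let $w:=w_\mu$ and $-\Delta v=\mu$. By~\eqref{e.dual} and~\eqref{e.osc},
\begin{equation*}
\En(w)=\langle\mu,\bar w\rangle=\sum_\T\nabla v\cdot\nabla\bar w\leq C\sum_\T|\nabla v|\,\rho^{d+1}w^*\leq C\Bigl(\sum_\T\rho^{2d+2}|\nabla v|^2\Bigr)^{1/2}\En(w)^{1/2}.
\end{equation*}
Therefore
\begin{equation}\label{e.energyw}
\En(w)\leq C\sum_\T\rho^{2d+2}|\nabla v|^2 .
\end{equation}
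Since $v$ is deterministic and $\rho\leq\O(1)$, this gives the first bound. The second follows from it and~\eqref{e.plancherel}.
\end{proof}

\subsection{Hole-filling}
The next lemma is all the elliptic regularity that we need. It says that the energy of a dipole decays at some algebraic rate.

\begin{lemma}\label{l.hole}
There is $\alpha=\alpha(d,\mathfrak p,\lambda)\in(0,\frac18]$ such that, for $\mu=\delta_{e_j}-\delta_0$ and $1\leq j\leq d$,
\begin{equation*}
\sum_z(1+|z|)^{4\alpha}\nu_\mu(z)\leq\O(1).
\end{equation*}
\end{lemma}

\begin{proof}
Let $w:=w_\mu$ and $I(r):=\sum_{|x|>r}\Gamma_w(x)$. Let $r_0:=r_*+20\rho(0)+C_1$, where $C_1$ is a large integer constant, so that $r_0\leq\O(1)$. We claim that
\begin{equation}\label{e.hole}
I(6r)\leq C\bigl(I(r)-I(6r)\bigr)\qquad\text{for every integer } r\geq r_0 .
\end{equation}
We may assume $6r<20N$, since otherwise $I(6r)=0$. Set $J:=I(r)-I(6r)$ and $U:=\{2r\leq|x|\leq5r\}$.

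The cutoff $\eta(x):=\min(1,(|x|/r-3)_+)$ vanishes on the support of $Aw$, which lies in $B_{20\rho(0)}$ by Lemma~\ref{l.geometry}(i). It varies only along bonds contained in $U$, and by at most $1/r$. Summing by parts in the identity $\langle Aw,\eta(w-w_U)\rangle=0$, we obtain
\begin{equation}\label{e.cacc}
I(6r)\leq\sum_\T\eta\,\Gamma_w\leq\frac Cr\,\|w-w_U\|_{\ell^2(U)}\,J^{1/2}.
\end{equation}
By~\eqref{e.sobolev} and the H\"older inequality,
\begin{equation*}
\|w-w_U\|_{\ell^2(U)}\leq C\,\|\rho^{d+1}\|_{\ell^d(U)}\,\|\rho^{-d-1}\nabla w\|_{\ell^2(U)} .
\end{equation*}
The first norm on the right is at most $Cr$, by Lemma~\ref{l.geometry}(iii) in $B_{5r}$. In particular $\rho\leq Cr^{1/(d+1)}$ on $U$, and thus $20\rho<r$ on $U$ if $C_1$ is large enough. We bound the second norm by~\eqref{e.osc} with $n=\rho(z)$:
\begin{equation*}
\sum_{z\in U}\rho(z)^{-2d-2}|\nabla w(z)|^2\leq C\sum_{z\in U}\ \sum_{|x-z|<r}k(z-x)\Gamma_w(x)\leq CJ .
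\end{equation*}
Hence $\|w-w_U\|_{\ell^2(U)}\leq CrJ^{1/2}$, and~\eqref{e.cacc} yields~\eqref{e.hole}.

The claim means that $I(6r)\leq\kappa I(r)$, with $\kappa:=C/(C+1)<1$. Thus $I(6^mr_0)\leq\kappa^m\En(w)$ for all $m\geq0$. Choose $\alpha\in(0,\frac18]$ such that $6^{4\alpha}\kappa<1$. Summing over $m$ and using Lemma~\ref{l.energy} and~\eqref{e.resistance}, we get
\begin{equation*}
\sum_x(1+|x|)^{4\alpha}\Gamma_w(x)\leq Cr_0^{4\alpha}\En(w)\leq\O(1).
\end{equation*}
The lemma follows, because $\sum_z(1+|z|)^{4\alpha}k(z-x)\leq C(1+|x|)^{4\alpha}$ when $4\alpha\leq\frac12$.
\end{proof}

\section{Estimates of the gradients of the stationary potentials}\label{s.gradient}

In this section, $u$ is either the periodic corrector $\phi$ or one of the potentials $w_{\mu_\xi}$, and $\sigma:=Au$. A translation of the environment translates $u$ and multiplies it by a constant of modulus one. The fields $u^*$ and $|u(\cdot+e_j)-u|$ are therefore stationary.

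\begin{proposition}\label{p.gradient}
We have $u^*(0)\leq\O(1)$, with a constant which does not depend on $\xi$.
\end{proposition}

We first estimate the effect of a local change of the environment. The same lemma will be applied to a single site and to a whole box.

\subsection{Estimating the effect of resampling}
We set $D:=3d+2$.

\begin{lemma}\label{l.resample}
Suppose that $\a'$ differs from $\a$ only on bonds contained in $B_n(z)$, where $n\geq\max(\rho(z),\rho'(z))$ is an integer. Then, for every deterministic neutral $\mu$,
\begin{equation*}
|\langle\mu,u'-u\rangle|\leq Cn^D\bigl(1+(u')^*(z)\bigr)\,\nu_\mu(z)^{1/2},
\end{equation*}
where $(u')^*$ is computed with $\bb'$, and $\nu_\mu$ in the environment $\a$.
\end{lemma}

\begin{proof}
Let $w:=w_\mu$ and $B:=B_{20n}(z)$. By~\eqref{e.dual}, we have $\langle\mu,u\rangle=\langle w,\sigma\rangle$ and $\langle\mu,u'\circ\Pi\rangle=\langle w,Au'\rangle$. Since $A'u'=\sigma'$ and $u'=u'\circ\Pi'$, it follows that
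\begin{equation*}
\langle\mu,u'-u\rangle=\langle w,\sigma'-\sigma\rangle+\langle w,(A-A')u'\rangle+\langle\mu,u'\circ\Pi'-u'\circ\Pi\rangle .
\end{equation*}
Lemma~\ref{l.geometry}(ii) shows that all three terms are local. For both kinds of sources, $\sigma'-\sigma$ is neutral, is supported in $B$ and has $\ell^1$ norm at most $Cn^d$. The second term is the sum of $(\bb-\bb')(x,y)(w(x)-w(y))(u'(x)-u'(y))$ over the bonds contained in $B$. In the third term, a point $x$ contributes only if $x$, $\Pi(x)$ and $\Pi'(x)$ lie in $B$. Therefore
\begin{equation*}
|\langle\mu,u'-u\rangle|\leq Cn^d\Bigl(\osc_Bw\Bigr)\Bigl(1+\osc_Bu'\Bigr)+\Bigl(\sum_B|\mu|\Bigr)\osc_Bu' .
\end{equation*}
By~\eqref{e.osc}, we have $\osc_Bw\leq Cn^{d+1}\nu_\mu(z)^{1/2}$ and $\osc_Bu'\leq Cn^{d+1}(u')^*(z)$. By the Cauchy--Schwarz inequality, $\sum_B|\mu|\leq Cn^{d+1}\nu_\mu(z)^{1/2}$. The lemma follows.
\end{proof}

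We apply the lemma with $\a'=\a^z$ and $n=\rho(z)+\rho^z(z)$, and insert the result in~\eqref{e.ES}. For $F:=\langle\mu,u\rangle$, every $S\subseteq\T$ and every $q\geq2$, we obtain
\begin{equation}\label{e.fluct}
\bigl\|F-\E[F\,|\,\F_S]\bigr\|_q\leq C\sqrt q\,\Bigl\|\Bigl(\sum_{z\notin S}Y(z)^2\nu_\mu(z)\Bigr)^{1/2}\Bigr\|_q,
\end{equation}
where $Y$ is the stationary field
\begin{equation*}
Y(z):=\bigl(\rho(z)+\rho^z(z)\bigr)^D\bigl(1+(u^z)^*(z)\bigr).
\end{equation*}
Since $\a^z$ has the same law as $\a$, the H\"older inequality gives
\begin{equation}\label{e.Y}
\|Y(0)\|_q\leq q^CM_{2q},\qquad\text{where}\quad M_q:=1+\|u^*(0)\|_q .
\end{equation}

\subsection{From the second moment to all moments}

\begin{proof}[Proof of Proposition~\ref{p.gradient}]
We have to show that $M_q\leq q^C$. Recall that $R(\mu_\xi)=|\T|$. By stationarity, and by~\eqref{e.energyphi} or Lemma~\ref{l.energy},
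\begin{equation}\label{e.M2}
\E[u^*(0)^2]\leq C|\T|^{-1}\,\E[\En(u)]\leq C,\qquad\text{so that}\quad M_2\leq C .
\end{equation}
Moreover, by~\eqref{e.energyphi}, \eqref{e.energyw} and the bound $\rho\leq N+1$, the energy of $u$ is bounded by a deterministic number depending on $N$. Hence $\sup_qM_q<\infty$ for each fixed $N$.

Fix $q\geq d/\alpha$, an integer $L\geq1$ and a direction $j$. Let $\mu:=\delta_{e_j}-\delta_0$, $F:=\langle\mu,u\rangle=u(e_j)-u(0)$ and $S:=B_L$. The proof has three steps.
\begin{itemize}
\item In Step 1, we show that $\|\E[F\,|\,\F_S]\|_q\leq q^CL^D$.
\item In Step 2, we show that $\|F-\E[F\,|\,\F_S]\|_q\leq q^CL^{-\alpha}M_{4q}$.
\item In Step 3, we choose $L$ and iterate.
\end{itemize}

\smallskip
\emph{Step 1.} Let $\a':=\a^S$ and $n:=L+\rho(0)+\rho'(0)$. We bound $|F-F'|$ by Lemma~\ref{l.resample} and $|F'|$ by~\eqref{e.osc}. This gives
\begin{equation*}
|F|\leq Z\,\bigl(1+(u')^*(0)\bigr),\qquad\text{where}\quad Z:=Cn^D\bigl(1+\nu_\mu(0)^{1/2}\bigr).
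\end{equation*}
By Lemmas~\ref{l.geometry}(iii) and~\ref{l.energy}, we have $Z\leq\O(L^D)$. The environment $\a'$ has the same law as $\a$ and is \emph{independent of} $\F_S$. The conditional Cauchy--Schwarz inequality therefore gives
\begin{equation*}
\bigl|\E[F\,|\,\F_S]\bigr|\leq\E[Z^2\,|\,\F_S]^{1/2}\,M_2 .
\end{equation*}
By the Jensen inequality and~\eqref{e.M2}, the $L^q$ norm of the right side is at most $C\|Z\|_q\leq q^CL^D$.

\smallskip
\emph{Step 2.} Let $Y_*:=\max_z(1+|z|)^{-\alpha}Y(z)$. Since $2q\alpha\geq2d$ and $Y$ is stationary,
\begin{equation*}
\E[Y_*^{2q}]\leq\sum_z(1+|z|)^{-2q\alpha}\,\E[Y(z)^{2q}]\leq C\,\E[Y(0)^{2q}].
\end{equation*}
Thus $\|Y_*\|_{2q}\leq q^CM_{4q}$ by~\eqref{e.Y}. On the other hand,
\begin{equation*}
\Bigl(\sum_{|z|>L}Y(z)^2\nu_\mu(z)\Bigr)^{1/2}\leq L^{-\alpha}\,Y_*\,\Bigl(\sum_z(1+|z|)^{4\alpha}\nu_\mu(z)\Bigr)^{1/2}.
\end{equation*}
The announced bound follows from~\eqref{e.fluct}, the H\"older inequality and Lemma~\ref{l.hole}.

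\smallskip
\emph{Step 3.} By stationarity and the Minkowski inequality in $L^{q/2}$, we have $\|u^*(0)\|_q\leq C\max_j\|u(e_j)-u(0)\|_q$. The first two steps thus give
\begin{equation*}
M_q\leq q^C\bigl(L^D+L^{-\alpha}M_{4q}\bigr)\qquad\text{for every integer } L\geq1 .
\end{equation*}
We choose $L:=\lceil M_{4q}^{1/(D+\alpha)}\rceil$ and obtain $M_q\leq q^CM_{4q}^\tau$, with $\tau:=D/(D+\alpha)<1$. After $m$ iterations,
\begin{equation*}
\log M_q\leq C\sum_{l=0}^{m-1}\tau^l\log(4^lq)+\tau^m\log M_{4^mq}.
\end{equation*}
As $m\to\infty$ with $N$ fixed, the last term tends to zero. Hence $\log M_q\leq C\log q$ for all $q\geq d/\alpha$. The same bound holds for $2\leq q\leq d/\alpha$, because $M_q$ is nondecreasing in $q$.
\end{proof}

\section{Optimal estimates for the periodic corrector}\label{s.torus}

In this section we bound every linear statistic of the periodic corrector.

\begin{proposition}\label{p.torus}
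For every deterministic neutral $\mu$, we have $|\langle\mu,\phi\rangle|\leq\O(R(\mu)^{1/2})$. In particular, by~\eqref{e.resistance},
\begin{equation}\label{e.torus}
|\phi(x)-\phi(y)|\leq\O\bigl(\ell(x-y)^{1/2}\bigr)\qquad\text{for all } x,y\in\T .
\end{equation}
\end{proposition}

The following lemma takes the place of the Meyers estimate. Its proof is the reason why plane waves were included in Proposition~\ref{p.gradient}.

\begin{lemma}\label{l.weight}
For every nonnegative, square integrable, stationary field $W$ and every deterministic neutral $\mu$,
\begin{equation*}
\E\Bigl[\sum_zW(z)\nu_\mu(z)\Bigr]\leq C\,\|W(0)\|_2\,R(\mu).
\end{equation*}
\end{lemma}

\begin{proof}
By~\eqref{e.plancherel}, the deterministic part $k*|\mu|^2$ of $\nu_\mu$ contributes at most $C\,\E[W(0)]R(\mu)$. The other part contributes
\begin{equation*}
Q(\mu):=\E\Bigl[\sum_zW(z)\,w_\mu^*(z)^2\Bigr].
\end{equation*}
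Since $w_\mu$ is linear in $\mu$, this is a Hermitian quadratic form on the neutral functions. Translating $\mu$ and the environments by the same vector translates both $W$ and $w_\mu^*$. As the law of the environments is translation invariant, $Q$ is invariant under translations of $\mu$. The translations act on the waves $\mu_\xi$ by distinct characters, so these waves are orthogonal for $Q$. By stationarity and Proposition~\ref{p.gradient},
\begin{equation*}
Q(\mu_\xi)=|\T|\,\E\bigl[W(0)\,w_{\mu_\xi}^*(0)^2\bigr]\leq|\T|\,\|W(0)\|_2\,\|w_{\mu_\xi}^*(0)\|_4^2\leq C|\T|\,\|W(0)\|_2 .
\end{equation*}
Writing $\mu=\sum_\xi c_\xi\mu_\xi$ and using~\eqref{e.plancherel}, we conclude that $Q(\mu)=\sum_\xi|c_\xi|^2Q(\mu_\xi)\leq C\|W(0)\|_2R(\mu)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.torus}]
By homogeneity we may assume $R(\mu)=1$. Let $\nu:=\nu_\mu$, and let $Y$ be the field associated with $u=\phi$. Then $Y(0)\leq\O(1)$, by~\eqref{e.Y} and Proposition~\ref{p.gradient}. Since $\phi$ is stationary and $\mu$ is neutral, $\langle\mu,\phi\rangle$ has mean zero. For $q\geq2$, the inequality~\eqref{e.fluct} with $S=\emptyset$ thus gives
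\begin{equation*}
\|\langle\mu,\phi\rangle\|_{2q}^2\leq Cq\,\Bigl\|\sum_\T Y^2\nu\Bigr\|_q .
\end{equation*}
By the H\"older inequality, first on $\T$ and then in probability,
\begin{equation*}
\Bigl\|\sum_\T Y^2\nu\Bigr\|_q
\leq\Bigl\|\Bigl(\sum_\T\nu\Bigr)^{1-\frac1{2q}}\Bigl(\sum_\T Y^{4q}\nu\Bigr)^{\frac1{2q}}\Bigr\|_q
\leq\Bigl\|\sum_\T\nu\Bigr\|_{2q}^{1-\frac1{2q}}\ \E\Bigl[\sum_\T Y^{4q}\nu\Bigr]^{\frac1{2q}} .
\end{equation*}
The first factor is at most $q^C$ by Lemma~\ref{l.energy}. By Lemma~\ref{l.weight} with $W=Y^{4q}$, the second is at most $C\|Y(0)\|_{8q}^2\leq q^C$.
\end{proof}

\section{Optimal estimates on the infinite cluster}\label{s.limit}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $\a$ now be the environment on $\Z^d$. For each $N$, we identify $\T$ with $(-20N,20N]^d\cap\Z^d$ and equip it with the variables $\a_z$ indexed by this cube. Let $\phi_N$ and $G_N$ be the corresponding periodic corrector and event $G$. We view $\phi_N$ as a periodic function on $\Z^d$ and set $\psi_N:=\phi_N-\phi_N(0)$. In Step 1 we extract a limit of $\psi_N$, and in Step 2 we identify it.

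\smallskip
\emph{Step 1.} By~\eqref{e.torus}, for all $x,y\in\Z^d$ and $q\geq2$,
\begin{equation}\label{e.limitbound}
\|\psi_N(x)-\psi_N(y)\|_q\leq q^C\ell(x-y)^{1/2}.
\end{equation}
By a diagonal argument, there is a subsequence along which $\psi_N(x)$ converges weakly in $L^2(\P)$, for every $x\in\Z^d$, to some $\psi(x)$. Closed balls of $L^q(\P)$ are convex and closed in $L^2(\P)$, hence weakly closed. So $\psi$ also satisfies~\eqref{e.limitbound}, and~\eqref{e.OtoOs} yields
\begin{equation}\label{e.final}
|\psi(x)-\psi(y)|\leq\O_s\bigl(C\ell(x-y)^{1/2}\bigr).
\end{equation}
Since $\psi(0)=0$, the probabilities $\P[|\psi(x)|>|x|^{1/2}]$ are summable over $x\in\Z^d$. By the Borel--Cantelli lemma, $\psi(x)=o(|x|)$ almost surely.

\smallskip
\emph{Step 2.} Fix $x\in\Z^d$, take $N\geq|x|$, and set
\begin{equation*}
H_N:=\indc_{\{x\in\Cl_\infty\}}\sum_{y\sim x}\a(x,y)\bigl(p\cdot(y-x)+\psi_N(y)-\psi_N(x)\bigr).
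\end{equation*}
Suppose that $G_N$ occurs and that $x\in\Cl_\infty$. Then $x$ belongs to an open path of diameter larger than $N$ inside $B_{10N}$, so that $x\in K_N(0)\subseteq\Cl$. Hence $\bb=\a$ on the bonds at $x$, and $H_N=0$ because $\phi_N$ is the potential of~\eqref{e.source}. Thus $H_N$ vanishes on $G_N$, and by~\eqref{e.limitbound},
\begin{equation*}
\E|H_N|\leq\|H_N\|_2\,\P[G_N^c]^{1/2}\leq Ce^{-cN}.
\end{equation*}
Along our subsequence, $H_N$ converges weakly to the same expression with $\psi$ in place of $\psi_N$. That expression therefore vanishes almost surely.

We have shown that the restriction of $\psi$ to $\Cl_\infty$ satisfies both conditions in~\eqref{e.corrector}. It is therefore the corrector $\chi_p$, up to an additive constant, and~\eqref{e.final} is the estimate of Theorem~\ref{t.main}.
\end{proof}

\end{document}
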